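\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{pr}{Proposition}
\newcommand{\pf}{\noindent{\bf Proof: \ }}
\newcommand{\eop}{\hfill\vrule height6pt width6pt depth0pt\par\medskip}

\title{A non-negative Schauder basis for $L_1$ by perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Johnson--Schechtman theorem that every
separable $L_1$ space has a Schauder basis of non-negative functions. The
same argument produces a basis of indicator functions for $L_1(0,\infty)$
and positive bases for other Banach lattices.
\end{abstract}

\section{Introduction}

In \cite{js}, Johnson and Schechtman show that $L_1(0,\infty)$, and hence
every separable $L_1$ space, has a Schauder basis of non-negative functions.
This answers the case $p=1$ of a question of Powell and Spaeth \cite{ps}
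about $L_p$. The case $p=2$ was settled by Freeman, Powell and Taylor
\cite{fpt}, and the remaining cases recently by Freeman, Liehr and Taylor
\cite{flt}.

The idea of \cite{js} is to add the indicator of one unit interval to both
the positive and the negative part of a Haar function. The resulting pairs
are shown to give a finite dimensional decomposition of their closed span,
the basis constant of each pair is estimated, and an induction, which needs
a suitable matching of intervals with Haar functions, shows that the span is
dense. A more economical treatment of $L_1$ is given in \cite{flt} (see the
end of Section~2 there). The pairs are built recursively, each step
splitting an old interval and bringing in a new one. The norms of two
projections are computed at each step, and the steps are arranged so that the
span is dense. By splitting unevenly, \cite{flt} also gets basis constant
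less than $1+\varepsilon$, a refinement of the theorem which we do not
pursue.

In Section \ref{section2} we keep the pairs of Johnson and Schechtman and
replace the verification by one observation: they are the image of an
obvious basis under $I+S$, where $\|S\|\le 1/2$. The invertibility of $I+S$
gives the basis inequality and the density of the span together. There is no
recursion, no projection to estimate, and no condition on the position of an
interval relative to the function matched with it. That a small perturbation
of the identity carries bases to bases is the classical argument of Paley
and Wiener \cite{pw}; our contribution is the choice of $S$.

Section \ref{section3}, which is not needed for the main theorem, gives two
more applications of the argument. One is a basis for $L_1(0,\infty)$ whose
members are indicator functions, and the other concerns Banach lattices in
which no Haar system is available.

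Our terminology is that of \cite{ak}, and $h=h^+-h^-$ is the decomposition
of a real function into its positive and negative parts. Two classical facts
are used, as they are in \cite{js}. The Haar system is a monotone basis for
$L_1$ of a bounded interval \cite[Section 6.1]{ak}. Every separable $L_1$
space is order isometric to $\ell_1(\Gamma)$ or to
$L_1(0,\infty)\oplus_1\ell_1(\Gamma)$, where $\Gamma$ is at most countable
and possibly empty \cite[\S 14]{la}. The second fact serves only to pass
from $(0,\infty)$ to other measure spaces. Scalars may be real or complex in
Section \ref{section2} and are real in Section \ref{section3}.

\section{A non-negative Schauder basis for $L_1$}\label{section2}

For $n=1,2,\dots$ and $f\in L_1(0,\infty)$ put $e_n={\bf 1}_{(n-1,n)}$ and
$e_n^*(f)=\int_{n-1}^n f$, so that
\begin{equation}\label{eq:l1}
\sum_{n=1}^\infty |e_n^*(f)|\le\|f\|.
\end{equation}
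Let $Y=\bigcap_n\ker e_n^*$ and let $\{h_n\}_{n=1}^\infty$ be any normalized
basis for $Y$ made of real functions. For example, list the normalized mean
zero Haar functions of all the intervals $(j-1,j)$ in one sequence, keeping
the usual order among those of the same interval. (Their span is dense in
$Y$. They form a monotone basic sequence because they do so on each interval
and the norm is additive over the intervals.)

\begin{pr}\label{pr1}
The sequence $e_1,\ e_1+h_1,\ e_2,\ e_2+h_2,\ \dots$ is a basis for
$L_1(0,\infty)$.
\end{pr}
\pf
Given $f$, put $a_n=e_n^*(f)$. By (\ref{eq:l1}) the series $\sum_n a_ne_n$
converges. The difference $f-\sum_n a_ne_n$ lies in $Y$, so it has an
expansion $\sum_n b_nh_n$. Then
\[
f=(a_1-b_1)e_1+b_1(e_1+h_1)+(a_2-b_2)e_2+b_2(e_2+h_2)+\cdots.
\]
Indeed, the first $2N$ terms add up to $\sum_{n=1}^N(a_ne_n+b_nh_n)$, which
tends to $f$, and the next term tends to zero because $a_n\to0$ and
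$b_n\to0$.

For uniqueness, suppose that
$\sum_n\big(\alpha_ne_n+\beta_n(e_n+h_n)\big)=0$. Applying $e_n^*$ gives
$\alpha_n+\beta_n=0$ for each $n$. What remains is $\sum_n\beta_nh_n=0$, so
all $\beta_n$, and therefore all $\alpha_n$, are zero.
\eop

\begin{thm}\label{main}
The non-negative functions
\begin{equation}\label{eq:basis}
e_1+h_1^-,\quad e_1+h_1^+,\quad e_2+h_2^-,\quad e_2+h_2^+,\quad\dots
\end{equation}
form a Schauder basis for $L_1(0,\infty)$. Hence every separable $L_1$ space
has a Schauder basis of non-negative functions.
\end{thm}
\pf
Since $h_n$ has norm one and integral zero, $\|h_n^-\|=1/2$. By
(\ref{eq:l1}), the operator
\[
Sf=\sum_{n=1}^\infty e_n^*(f)\,h_n^-
\]
has norm at most $1/2$, so $I+S$ is an isomorphism of $L_1(0,\infty)$ onto
itself. As $Se_n=h_n^-$ and $Sh_n=0$,
\[
(I+S)e_n=e_n+h_n^-,\qquad (I+S)(e_n+h_n)=e_n+h_n+h_n^-=e_n+h_n^+.
\]
Thus (\ref{eq:basis}) is the image under $I+S$ of the basis in Proposition
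\ref{pr1}, and so is a basis.

The unit vectors are a non-negative basis for $\ell_1(\Gamma)$, and
interlacing them with (\ref{eq:basis}) gives one for
$L_1(0,\infty)\oplus_1\ell_1(\Gamma)$. This accounts for all separable $L_1$
spaces.
\eop

The numbering of the unit intervals played no role. In particular, the
system defined in \cite{js} from a permutation $\pi$ of the natural numbers
is a basis for all of $L_1(0,\infty)$ for every choice of $\pi$.

\section{Indicator functions and Banach lattices}\label{section3}

We first record what the preceding argument used.

\begin{lm}\label{lm1}
Let $\{e_n\}_{n=1}^\infty$ be a bounded sequence of positive vectors in a
Banach lattice $X$, with biorthogonal functionals $e_n^*\in X^*$ such that
$\sum_n|e_n^*(x)|\le C\|x\|$ for all $x\in X$. Let $\{h_n\}_{n=1}^\infty$ be
a basis for $Y=\bigcap_n\ker e_n^*$ with $\inf_n\|h_n\|>0$ and
$\sup_n\|h_n^-\|<1/C$. Then {\rm(\ref{eq:basis})} is a basis for $X$
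consisting of positive vectors.
\end{lm}
\pf
The proof of Proposition \ref{pr1} applies unchanged: $\sum_n a_ne_n$
converges absolutely, and $b_n\to0$ because $\inf_n\|h_n\|>0$. The operator
$S$ in the proof of Theorem \ref{main} has norm at most
$C\sup_n\|h_n^-\|<1$, so $I+S$ is again an isomorphism of $X$ onto itself
which carries that basis to (\ref{eq:basis}).
\eop

If the unit intervals are replaced by intervals of suitable lengths, then
$e_n$ and $h_n^\pm$ have the same height. This gives

\begin{thm}\label{indicators}
$L_1(0,\infty)$ has a Schauder basis each member of which is the indicator
function of a union of two intervals.
\end{thm}
\pf
Cut $(0,\infty)$ into consecutive intervals, called cells, of lengths
$1;\ 1,\frac12;\ 1,\frac12,\frac14;\ \dots$. List the normalized mean zero
Haar functions of all the cells as $\{h_n\}_{n=1}^\infty$, keeping the usual
order within each cell. As in Section \ref{section2}, this is a basis for the
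space of functions with integral zero on every cell. Let $A_n$ be the
interval supporting $h_n$, so that $|A_n|h_n^+$ and $|A_n|h_n^-$ are the
indicators of the two halves of $A_n$.

Each number $2^{-k}$, $k\ge0$, is the length of infinitely many cells and of
infinitely many $A_n$, and no other lengths occur. Let $J_n$ be the leftmost
cell of length $|A_n|$ which is not one of $A_n,J_1,\dots,J_{n-1}$. Every
cell gets chosen. Indeed, once the finitely many cells to the left of a cell
$J$ have been chosen, $J$ is chosen no later than at the next $n$ with
$|A_n|=|J|$ and $A_n\ne J$. Also, $A_n$ lies in a single cell, has the same
length as $J_n$ and differs from $J_n$, so it is disjoint from $J_n$.

Now apply Lemma \ref{lm1} with $e_n={\bf 1}_{J_n}/|J_n|$,
$e_n^*(f)=\int_{J_n}f$ and $C=1$. Each function $|A_n|(e_n+h_n^\pm)$ is the
indicator of the union of $J_n$ with a half of $A_n$.
\eop

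Since Lemma \ref{lm1} asks nothing of the shape of the $h_n$, it can also be
applied to a basis about which only its existence is known.

\begin{thm}\label{lattices}
Let $X$ be a Banach lattice with a Schauder basis. Suppose that some sequence
$\{u_n\}_{n=1}^\infty$ of positive vectors in $X$ is equivalent to the unit
vector basis of $\ell_1$ and that its closed span $[u_n]$ is complemented.
Then $X$ has a Schauder basis of positive vectors.
\end{thm}
\pf
Let $Px=\sum_n u_n^*(x)u_n$ be a bounded projection onto $[u_n]$. There is a
$C$ such that $\sum_n|u_n^*(x)|\le C\|x\|$ for all $x$. Take $e_n=u_{2n}$ and
$e_n^*=u_{2n}^*$. Then $Y=[u_{2n-1}]\oplus\ker P$ is isomorphic to
$[u_n]\oplus\ker P=X$, so it has a basis $\{h_n\}_{n=1}^\infty$, which we
scale so that $\|h_n\|=1/(2C)$. Since $\|h_n^-\|\le\|h_n\|$, Lemma \ref{lm1}
applies.
\eop

For instance, if $E$ is any Banach lattice with a basis, then
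$E\oplus\ell_1$, $E\oplus L_1(0,\infty)$ and $\ell_1(E)$ have bases of
positive vectors.

\end{document}
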